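\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

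\begin{document}

\title{The Telescope Conjecture Is Not Stalk-Local}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction: A Function Which Vanishes Locally}

Let $k$ be a field, and let $Z \subseteq \mathbf{A}^1 \times \mathbf{P}^{N-1}$ be the locus defined by
$$ xu_1 = xu_2 = \cdots = xu_N = 0, $$
where $x$ is the coordinate on the first factor and the $u_i$ are homogeneous coordinates on the second. At every point one of the $u_i$ is invertible, so these equations are a roundabout way of saying that $x=0$. On each standard chart one equation suffices, and the other $N-1$ are superfluous.

In derived algebraic geometry, as set up by Lurie in \cite{dag}, one imposes an equation by adjoining a homotopy, and a superfluous equation leaves a trace. The structure sheaf of the derived zero locus is a Koszul complex, whose terms are sums of the line bundles $\OO(-j)$ for $0 \le j \le N$. Only the first and last terms have any cohomology, so the global sections form a two-term complex $k[x] \to k[x]$. Its differential is homogeneous of degree $N$, and is nonzero because $Z$ does not meet the locus $x \neq 0$. Therefore
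$$ \Gamma(Z, \OO_Z) \simeq k[x]/(x^N). $$
The function $x$ is zero on every chart, and yet $x^{N-1}$ is not zero. By taking $N$ large, we can make a function vanish locally while changing very little globally.

In this paper we apply this observation to the telescope conjecture. Let $\K$ be a rigid $2$-ring, such as the $\infty$-category of finite spectra or of perfect complexes on a scheme. One says that $\K$ \emph{satisfies the telescope conjecture} if every smashing ideal of $\Ind(\K)$ is generated by compact objects. This is true for Noetherian rings \cite{neeman}, false for some other rings \cite{keller}, and false for spectra \cite{bhls}.

The $2$-ring $\K$ has a Balmer spectrum, and a stalk $\K/\PP$ at each point $\PP$ of that spectrum. Balmer and Favi showed that the telescope conjecture can be checked on a finite open cover \cite{bf}. It is natural to hope that it can also be checked on stalks:
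\begin{itemize}
\item[$(\ast)$] If every stalk of $\K$ satisfies the telescope conjecture, then so does $\K$.
\end{itemize}
This is the stalk-locality problem, formulated by Hrbek \cite{hrbek}. Assertion $(\ast)$ was proved for affine schemes by Hrbek, Hu and Zhu \cite{hhz}, and for quasi-compact quasi-separated schemes by Hrbek. It is stated for all rigid $2$-rings in \cite[Theorem E]{hzg}. Our main result is that $(\ast)$ is false.

\medskip
\noindent\textbf{Theorem.} \emph{Over any field there is an $E_\infty$-algebra $R$ such that every stalk of $\Perf(R)$ satisfies the telescope conjecture, but $\Perf(R)$ does not. There is a nonzero smashing ideal of $R$-modules whose image in every stalk is zero.}
\medskip

The idea is as follows. Let $V$ be the ring obtained from $k[t]$ by adjoining the roots $x_n = t^{1/2^n}$. The ideal $\m = (x_0, x_1, \ldots)$ is flat and idempotent, so it determines a smashing localization; this is the mechanism behind Keller's example. The localization becomes trivial over any $V$-algebra in which every $x_n$ vanishes. Now apply the construction above to each $x_n$ separately, with $N = 2^n+1$. Each $x_n$ then vanishes locally. The global price is the relation $t^{1+2^{-n}} = 0$, which does not affect $t$ itself. So the localization survives globally and disappears in every stalk. The stalks turn out to be localizations of free algebras, and for these we can prove the telescope conjecture.

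Two ideas from \cite{dag} are at work here. The first is that a derived intersection remembers redundant equations. The second is that a spectrum should be treated as an $\infty$-topos, over which a sheaf need not be determined by its stalks. The structure sheaf of a derived scheme is hypercomplete \cite[Theorem 4.2.15]{dag}, so it is not exposed to this difficulty. The structure sheaf of a $2$-ring, which is constructed in \cite{hzg} by means of Lurie's geometries, need not be hypercomplete. We will see that $(\ast)$ can fail only for this reason.

\subsection*{Overview}

In \S\ref{sec:stalks} we isolate the obstruction to $(\ast)$: it consists of the smashing localizations which are trivial in every stalk. We call these \emph{invisible}. They do not exist when the relevant sheaves are hypercomplete, so $(\ast)$ does hold when the Balmer spectrum has finite Krull dimension (Corollary \ref{positive}).

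In \S\ref{sec:free} we prove the telescope conjecture for the tensor product of a polynomial algebra and an exterior algebra, each on infinitely many generators. In \S\ref{sec:example} we construct the ring $R$ and prove the theorem above (Theorem \ref{main}). The proof uses only \S\ref{sub:null} and \S\ref{sec:free}.

In \S\ref{sec:universal} we show that the example is an instance of a general phenomenon. Smashing localizations are determined by their stalks over $\K$, for all rigid $\K$-algebras at once, if and only if the stalk functors of $\Ind(\K)$ are jointly conservative (Theorem \ref{criterion}). Thus any nonzero object with vanishing stalks can be converted, after a base change, into an invisible localization.

Several of our tools are borrowed. The reduction in \S\ref{sub:invisible} is essentially that of \cite{hrbek}, as is the plan of deducing the telescope conjecture from residue fields and adic separatedness, which we follow in \S\ref{sub:poly}. Lemma \ref{purity} is a standard purity argument, in the spirit of \cite{krause}. It is well known that infinite products give rise to sheaves which are not hypercomplete; see \cite[\S 6.5.4]{htt}. For a different pathology of smashing ideals, found recently by Barthel and Heard \cite{bh}, see Remark \ref{spatial}.

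\subsection*{Notation and Terminology}

A \emph{rigid $2$-ring} is a small, idempotent complete, stable symmetric monoidal $\infty$-category $\K$ in which the tensor product is exact and every object is dualizable. For $M \in \Ind(\K)$, we write $\pi_0 M$ for the group of homotopy classes of maps $\one \to M$. Note that $M \simeq 0$ if and only if $\pi_0(a \otimes M) = 0$ for every $a \in \K$. Tensor products are derived, and gradings are homological. A strictly commutative differential graded algebra is regarded as an $E_\infty$-ring in the usual way.

We identify smashing ideals with \emph{idempotent algebras} $E \in \Ind(\K)$, that is, commutative algebras for which $E \otimes E \simeq E$. The fiber $e$ of $\one \to E$ satisfies $e \otimes E \simeq 0$. We call $E$ \emph{trivial} if $e \simeq 0$. An object $X$ is \emph{$E$-local} if $X \simeq X \otimes E$. The $E$-local objects are stable under limits, colimits, extensions, and tensor products with arbitrary objects.

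We use the following facts from \cite{balmer} and \cite{bf}.
\begin{itemize}
\item[$(a)$] Each thick ideal $\I \subseteq \K$ determines an idempotent algebra $\one_{\I}$, whose acyclic objects are the filtered colimits of objects of $\I$. Its modules form $\Ind(\K/\I)$, where $\K/\I$ is the idempotent completion of the Verdier quotient. In particular, a map $\one \to M$ becomes null in $M \otimes \one_{\I}$ if and only if it factors through an object of $\I$.
\item[$(b)$] The prime ideals of $\K$ form a spectral space $\Spc \K$. Its quasi-compact open subsets are the sets $U(a) = \{ \PP : a \in \PP\}$. The complement of $U(a)$ is $\supp(a)$, and it is empty only if $a \simeq 0$.
\item[$(c)$] Supports give a bijection between thick ideals and Thomason subsets of $\Spc \K$. A subset is Thomason if and only if it is stable under specialization and open in the constructible topology.
\item[$(d)$] The space $\Spc(\K/\I)$ consists of the primes containing $\I$. If $c \in \K/\I$, then $c \oplus \Sigma c$ is the image of an object of $\K$.
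\end{itemize}
An idempotent algebra is \emph{finite} if it has the form $\one_{\I}$. The telescope conjecture for $\K$ says that every idempotent algebra is finite. The \emph{stalk} of $M \in \Ind(\K)$ at a prime $\PP$ is $M_{\PP} = M \otimes \one_{\PP}$.

\section{Stalks}\label{sec:stalks}

Throughout this section $\K$ is a rigid $2$-ring. In \S\ref{sub:null} we record some elementary tools. In \S\ref{sub:invisible} we use them to measure the difference between the telescope conjecture for $\K$ and for its stalks.

\subsection{Locally Null Morphisms}\label{sub:null}

\begin{definition}
A map $g: \one \to M$ in $\Ind(\K)$ is \emph{locally null} if its image in $\pi_0 M_{\PP}$ vanishes for every prime $\PP$.
\end{definition}

\begin{lemma}\label{null}
Let $g: \one \to M$ be locally null. Then:
\begin{itemize}
\item[$(1)$] Some tensor power of $g$ is null.
\item[$(2)$] The map $g$ factors through a locally null map $\one \to C$ with $C \in \K$.
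\end{itemize}
\end{lemma}

\begin{proof}
For each prime $\PP$, the map $g$ factors through an object of $\PP$. Since $\Spc \K$ is quasi-compact, we can choose $b_1, \ldots, b_r \in \K$ such that $g$ factors through each $b_i$ and the sets $U(b_i)$ cover $\Spc \K$. Then $g^{\otimes r}$ factors through $b_1 \otimes \cdots \otimes b_r$, which has empty support. This proves $(1)$. For $(2)$, write $M$ as a filtered colimit of objects $C_\alpha \in \K$. For $\alpha$ large, $g$ lifts to a map $\one \to C_\alpha$ which factors through each $b_i$. This lift is locally null.
\end{proof}

\begin{lemma}\label{purity}
Let $E$ be an idempotent algebra and let $T \in \Ind(\K)$. Suppose that for every $a \in \K$ and every nonzero $z \in \pi_0(a \otimes T)$, there is a map from $T$ to an $E$-local object $X$ such that $z$ has nonzero image in $\pi_0(a \otimes X)$. Then $T$ is $E$-local.
\end{lemma}

\begin{proof}
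Every map from $T$ to an $E$-local object factors through $T \otimes E$. So the map $\pi_0(a \otimes T) \to \pi_0(a \otimes T \otimes E)$ is injective for $a \in \K$. Passing to filtered colimits, it is injective for all $a \in \Ind(\K)$. Take $a = b \otimes e$, where $b \in \K$. The target is then zero, so $\pi_0(b \otimes e \otimes T) = 0$. Since $b$ is arbitrary, $e \otimes T \simeq 0$.
\end{proof}

\begin{remark}\label{quotient}
If $\K$ satisfies the telescope conjecture, then so does every quotient $\K/\I$. Indeed, an idempotent algebra over $\one_{\I}$ is also idempotent over $\one$. It therefore has the form $\one_{\mathcal{J}}$ with $\mathcal{J} \supseteq \I$, and its acyclic objects in $\Ind(\K/\I)$ are generated by the image of $\mathcal{J}$. In particular, the converse of $(\ast)$ always holds.
\end{remark}

\begin{definition}
An idempotent algebra $E$ is \emph{invisible} if $\one_{\PP} \to E_{\PP}$ is an equivalence for every prime $\PP$.
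\end{definition}

\begin{remark}\label{notfinite}
An idempotent algebra which is both finite and invisible is trivial, because its compact acyclic objects have empty support.
\end{remark}

\subsection{Invisible Localizations}\label{sub:invisible}

\begin{proposition}\label{reduce}
The following conditions are equivalent:
\begin{itemize}
\item[$(1)$] The $2$-ring $\K$ satisfies the telescope conjecture.
\item[$(2)$] Every stalk of $\K$ satisfies the telescope conjecture, and for every thick ideal $\I$, all invisible idempotent algebras in $\Ind(\K/\I)$ are trivial.
\end{itemize}
\end{proposition}

\begin{proof}
Remarks \ref{quotient} and \ref{notfinite} show that $(1)$ implies $(2)$. Assume $(2)$, let $E$ be an idempotent algebra, and set $\I = \{ a \in \K : a \otimes E \simeq 0 \}$. Then $E$ is an idempotent algebra over $\one_{\I}$. It suffices to show that $\one_{\I} \to E$ is an equivalence at every prime.

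Let $Y$ be the set of primes $\PP$ for which $E_{\PP}$ is nontrivial. It is stable under specialization. Each $E_{\PP}$ is finite, and so corresponds to a Thomason subset $Y_{\PP} \subseteq \Spc(\K/\PP)$. If $\QQ \supseteq \PP$, then $E_{\QQ}$ corresponds to $Y_{\PP} \cap \Spc(\K/\QQ)$, which is empty exactly when $\QQ \notin Y_{\PP}$. Hence $Y_{\PP} = Y \cap \Spc(\K/\PP)$. For $a \in \K$, it follows that
\begin{equation}\label{eq:supp}
(a \otimes E)_{\PP} \simeq 0 \quad \Longleftrightarrow \quad \supp(a) \cap \Spc(\K/\PP) \subseteq Y.
\end{equation}

We claim that $Y$ is Thomason. Given $\PP \in Y$, choose $a \in \K$ with $\PP \in \supp(a)$ and $(a \otimes E)_{\PP} \simeq 0$. The unit of the associative algebra $a \otimes a^{\vee} \otimes E$ factors through some $b \in \PP$. Since $a \otimes E$ is a module over this algebra, its stalks vanish on $U(b)$. By \eqref{eq:supp}, the constructible neighborhood $\supp(a) \cap U(b)$ of $\PP$ lies in $Y$. This proves the claim.

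If $\supp(a) \subseteq Y$, then the unit of $a \otimes a^{\vee} \otimes E$ is locally null by \eqref{eq:supp}. It is therefore nilpotent (Lemma \ref{null}) and hence zero, so $a \in \I$. Conversely, $a \in \I$ implies $\supp(a) \subseteq Y$. Thus $\I$ corresponds to $Y$, and $(\one_{\I})_{\PP}$ and $E_{\PP}$ both correspond to $Y_{\PP}$.
\end{proof}

Each $M \in \Ind(\K)$ determines a sheaf of spectra $\widetilde{M}$ on $\Spc \K$. Its value on $U(b)$ is the spectrum of maps $\one \to M \otimes \one_{\langle b \rangle}$, where $\langle b \rangle$ is the thick ideal generated by $b$. The sheaf condition follows from the Mayer--Vietoris triangles of \cite{bf}; see also \cite{hzg}. The stalk of $\widetilde{M}$ at $\PP$ is the spectrum of maps $\one \to M_{\PP}$. Recall that a hypercomplete sheaf receives no nonzero map from a sheaf with vanishing stalks.

\begin{proposition}\label{hyper}
If $\widetilde{a}$ is hypercomplete for every $a \in \K$, then every invisible idempotent algebra $E \in \Ind(\K)$ is trivial.
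\end{proposition}

\begin{proof}
The sheaf associated to $a \otimes e$ has vanishing stalks, so its map to $\widetilde{a}$ is null. Hence $\pi_0(a) \to \pi_0(a \otimes E)$ is injective. Now apply Lemma \ref{purity} with $T = \one$ and $X = E$.
\end{proof}

\begin{corollary}\label{positive}
Assertion $(\ast)$ holds in each of the following cases:
\begin{itemize}
\item[$(1)$] The space $\Spc \K$ has finite Krull dimension.
\item[$(2)$] For each $a \in \K$ there is an integer $n$ such that $\pi_i \widetilde{a}(U) = 0$ for all $i > n$ and all quasi-compact open sets $U$.
\end{itemize}
\end{corollary}

\begin{proof}
Both conditions pass to the quotients $\K/\I$. For $(2)$, this is because the groups in question are retracts of filtered colimits of the corresponding groups for $\K$. By Propositions \ref{reduce} and \ref{hyper}, it remains to see that the sheaves $\widetilde{a}$ are hypercomplete. In case $(2)$ they are truncated. In case $(1)$ all sheaves are hypercomplete, because a spectral space of Krull dimension $\le d$ has homotopy dimension $\le d$ \cite[Theorem 3.12]{cm}, and the same applies to its quasi-compact open subsets.
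\end{proof}

Case $(2)$ contains the known result for ordinary schemes.

\section{Free Algebras}\label{sec:free}

Fix a field $k$ and a polynomial ring $B$ over $k$ on a countable set of variables. Our goal in this section is to prove the telescope conjecture for the algebras which will appear as charts in \S\ref{sec:example}. We treat $B$ itself in \S\ref{sub:poly}, and adjoin exterior generators in \S\ref{sub:ext}.

For a finite sequence $b = (b_1, \ldots, b_r)$ in $B$, let $\Kos(b)$ denote the Koszul complex. The finite localization which kills $\Kos(b)$ is given by the \v{C}ech complex
$$ \check{C}(b) = \Big( \bigoplus_i B[b_i^{-1}] \to \bigoplus_{i<j} B[(b_ib_j)^{-1}] \to \cdots \Big), $$
a bounded complex of flat modules in degrees $\le 0$. We write $\kappa(\p)$ for the residue field of a prime $\p \subseteq B$.

\subsection{Polynomial Generators}\label{sub:poly}

\begin{proposition}\label{poly}
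Let $E$ be an idempotent $B$-algebra, and let $\mathcal{B}$ be the set of finite sequences $b$ with $\Kos(b) \otimes_B E \simeq 0$. Then $E$ is the finite localization of $B$ which kills the complexes $\Kos(b)$ for $b \in \mathcal{B}$.
\end{proposition}

An idempotent algebra over a field is either zero or trivial. So each $\kappa(\p)$ is either annihilated by $E$ or $E$-local. Let $U$ be the set of primes for which it is $E$-local. We need two lemmas about $U$.

\begin{lemma}\label{koszul}
Let $\mathfrak{a} \subseteq B$ be an ideal which is not contained in any prime of $U$. Then $\mathfrak{a}$ contains a sequence $b \in \mathcal{B}$.
\end{lemma}

\begin{proof}
Call an ideal $\mathfrak{c}$ \emph{null} if $(B/\mathfrak{c}) \otimes_B E \simeq 0$. In this case $E$ annihilates every $B/\mathfrak{c}$-module. An algebra vanishes exactly when its unit does, so a filtered union of ideals is null only if one of them is null.

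Suppose that $\mathfrak{a}$ is not null. By Zorn's lemma it is contained in an ideal $\p$ which is maximal among ideals that are not null. If $ss' \in \p$ with $s, s' \notin \p$, then $B/\p$ is an extension of $B/(\p,s)$ by a $B/(\p,s')$-module, and so $\p$ is null. Hence $\p$ is prime. For $s \notin \p$ the ideal $(\p,s)$ is null, so $s$ acts invertibly on $(B/\p) \otimes_B E$. Therefore $(B/\p) \otimes_B E \simeq \kappa(\p) \otimes_B E$. This vanishes because $\p \notin U$, which is a contradiction.

Thus $\mathfrak{a}$ is null, and so is some finitely generated ideal $(b) \subseteq \mathfrak{a}$. The complex $\Kos(b)$ is bounded and its homology groups are $B/(b)$-modules, so $b \in \mathcal{B}$.
\end{proof}

\begin{lemma}\label{localring}
If $\p \in U$, then $B_{\p}$ is $E$-local.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma \ref{purity}. Let $N$ be a perfect $B$-module and let $z \in \pi_0(N \otimes_B B_{\p})$ be nonzero. After multiplying $z$ by a unit of $B_{\p}$, we may assume that $N$ and $z$ are defined over a subring $B_0$ generated by finitely many of the variables. Let $C$ be the localization of $B_0$ at $\p \cap B_0$, and let $\kappa_0$ be its residue field. By Cohen's structure theorem, the completion of $C$ has the form $\kappa_0[[y_1, \ldots, y_d]]$. Set $C' = \kappa(\p)[[y_1, \ldots, y_d]]$, a faithfully flat $C$-algebra.

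Extend the map $B_0 \to C'$ to $B$ by sending each remaining variable to its residue class in $\kappa(\p) \subseteq C'$. The composite $B \to C' \to \kappa(\p)$ is the residue map, so we obtain a homomorphism $B_{\p} \to C'$. By faithful flatness over $C$, the image of $z$ in the finitely generated $C'$-module $\pi_0(N \otimes_B C')$ is nonzero.

By Krull's intersection theorem this image is not divisible by $y_1^{j_1}$ for some $j_1$. It therefore remains nonzero in $\pi_0(N \otimes_B C'/(y_1^{j_1}))$. Repeating the argument for $y_2, \ldots, y_d$, we find that $z$ is nonzero in $\pi_0(N \otimes_B X)$ for some $X = C'/(y_1^{j_1}, \ldots, y_d^{j_d})$. The $B$-module $X$ has a finite filtration with quotients $\kappa(\p)$, so it is $E$-local.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Let $T$ be the finite localization in question. There is a map of algebras $T \to E$, so it suffices to show that $T$ is $E$-local. We can represent $T$ as a filtered colimit of tensor products of the complexes $\check{C}(b)$, so $\pi_i T = 0$ for $i > 0$.

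Say that a complex $X$ is \emph{$n$-good} if $\pi_i X = 0$ for $i > n$ and $\Kos(b) \otimes_B X \simeq 0$ for all $b \in \mathcal{B}$. Thus $T$ is $0$-good. For an $n$-good complex $X$, set $G(X) = \prod_{\p \in U} X \otimes_B B_{\p}$. This complex is $E$-local by Lemma \ref{localring}, and is therefore also $n$-good.

We claim that $\pi_n X \to \pi_n G(X)$ is injective. If $z$ is in the kernel, then its annihilator lies in no prime of $U$. By Lemma \ref{koszul}, $z$ is annihilated by some $b \in \mathcal{B}$. We obtain a map
$$ \Sigma^n \Kos(b) \to \Sigma^n B/(b) \xrightarrow{z} \Sigma^n \pi_n X \simeq \tau_{\ge n} X \to X. $$
This map is null, since $\Kos(b)$ is self-dual up to a shift and $\Kos(b) \otimes_B X \simeq 0$. Hence $z = 0$.

It follows that the fiber of $X \to G(X)$ is $(n-1)$-good. Iterating, we obtain a tower $\cdots \to T_2 \to T_1 \to T_0 = T$ in which $T_j$ is $(-j)$-good and each cofiber $T/T_j$ is $E$-local. The limit of the $T_j$ is zero, so $T \simeq \varprojlim T/T_j$ is $E$-local.
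\end{proof}

\subsection{Exterior Generators}\label{sub:ext}

\begin{theorem}\label{free}
Let $\Lambda$ be an exterior algebra over $k$ on countably many generators of degree $1$, and let $F = B \otimes_k \Lambda$, with zero differential. Then $\Perf(F)$ satisfies the telescope conjecture.
\end{theorem}

\begin{proof}
Let $\Lambda_m \subseteq \Lambda$ be generated by the first $m$ generators, and set $F_m = B \otimes_k \Lambda_m$. Killing exterior generators gives retractions $F \to F_m$ and $F \to B$.

Let $E$ be an idempotent $F$-algebra. By Proposition \ref{poly}, $E_0 = E \otimes_F B$ is the finite localization of $B$ which kills $\Kos(b)$ for $b$ in some set $\mathcal{B}$. Then $T = F \otimes_B E_0$ is the finite localization of $F$ which kills the modules $F \otimes_B \Kos(b)$. We will show that $E \simeq T$.

Fix $b \in \mathcal{B}$, and consider the commutative $F$-algebra $Q = E \otimes_B \Kos(b)$. We have $Q \otimes_F B \simeq 0$. The $F$-algebra $B$ is the colimit of the algebras $F \otimes_{\Lambda_m} k$. So the unit of $Q \otimes_{\Lambda_m} k$ vanishes for some $m$, and this algebra is zero. Since $\Lambda_m$ is a finite extension of shifts of the $\Lambda_m$-module $k$, we get $Q \simeq 0$. Hence there is a map of algebras $T \to E$.

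It remains to show that $T$ is $E$-local, for which we use Lemma \ref{purity}. Let $N$ be a perfect $F$-module and let $z \in \pi_0(N \otimes_F T)$ be nonzero. For $m$ large, we can write $N = N_m \otimes_{F_m} F$ and lift $z$ to an element $z_m \in \pi_0(N_m \otimes_B E_0)$, which is necessarily nonzero. Regard $X = F_m \otimes_B E_0$ as an $F$-module via the retraction $F \to F_m$. The map $T \to X$ carries $z$ to
$$ z_m \in \pi_0(N_m \otimes_B E_0) \simeq \pi_0(N \otimes_F X). $$
Finally, $X$ is a finite extension of shifts of the $F$-module $E_0 = E \otimes_F B$, so it is $E$-local.
\end{proof}

\section{The Counterexample}\label{sec:example}

We now carry out the plan described in the introduction. In \S\ref{sub:global} we define the ring $R$ and show that $t$ survives in it. In \S\ref{sub:charts} we compute its charts and complete the proof.

\subsection{Global Sections}\label{sub:global}

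\begin{construction}\label{ring}
Let $k$ be a field, and let $V = \bigcup_n k[x_n]$, where $x_n = t^{1/2^n}$ for $n \ge 0$. Set $N_n = 2^n + 1$. Let $A$ be the commutative differential graded $V$-algebra with polynomial generators $u_{n,i}$ in degree $0$ and exterior generators $\epsilon_{n,i}$ in degree $1$, for $n \ge 0$ and $1 \le i \le N_n$, and with differential
$$ d \epsilon_{n,i} = x_n u_{n,i}. $$
Let $R$ be the finite localization of $A$ which kills, for every $n$, the Koszul complex on the sequence $(u_{n,1}, \ldots, u_{n,N_n})$. Then $R$ is an $E_\infty$-algebra over $k$, and $\Perf(R)$ is a rigid $2$-ring which is a quotient of $\Perf(A)$.

The ideal $\m = \bigcup_n x_n V$ is flat and satisfies $\m^2 = \m$. Hence $k = V/\m$ is an idempotent $V$-algebra, and $E = k \otimes_V R$ is an idempotent $R$-algebra. The fiber of $R \to E$ is
$$ e = \m \otimes_V R \simeq \varinjlim \big( R \xrightarrow{x_1} R \xrightarrow{x_2} R \xrightarrow{x_3} \cdots \big). $$
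\end{construction}

Geometrically, $R$ is the ring of functions on the derived zero locus of the functions $x_n u_{n,i}$ in an infinite product of punctured affine spaces over $V$.

\begin{theorem}\label{main}
In the situation of Construction \ref{ring}:
\begin{itemize}
\item[$(1)$] Every stalk of $\Perf(R)$ satisfies the telescope conjecture.
\item[$(2)$] The idempotent algebra $E$ is invisible and nontrivial.
\item[$(3)$] The $2$-ring $\Perf(R)$ does not satisfy the telescope conjecture.
\end{itemize}
\end{theorem}

The proof rests on two calculations, one global and one local. Here is the first.

\begin{proposition}\label{survive}
The element $t$ is nonzero in $\pi_0 R$.
\end{proposition}

\begin{proof}
Let $\check{C}_n$ be the \v{C}ech complex of the polynomial ring $k[u_{n,1}, \ldots, u_{n,N_n}]$ with respect to its variables. Let $R_m$ be the complex obtained from $A$ by tensoring with $\check{C}_n$ over this polynomial ring, for each $n \le m$. Then $R \simeq \varinjlim R_m$, so it suffices to show that $t \ne 0$ in each $\pi_0 R_m$.

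The complex $R_m$ carries the following gradings, all preserved by the differential.
\begin{itemize}
\item The \emph{weight}: $t^s$ has weight $s$, $\epsilon_{n,i}$ has weight $2^{-n}$, and $u_{n,i}$ has weight $0$.
\item The \emph{$n$-degree}, for each $n$: the generators $u_{n,i}$ and $\epsilon_{n,i}$ have $n$-degree $1$, while $V$ and all other generators have $n$-degree $0$.
\end{itemize}
Let $R'_m$ be the summand of weight $1$ in which every $n$-degree is zero. It contains $t$, and it does not involve the generators $u_{n,i}$ or $\epsilon_{n,i}$ for $n > m$.

Filter $R'_m$ by the number of exterior generators. The associated graded complex is a sum of terms indexed by the monomials in the $\epsilon_{n,i}$ of weight at most $1$. If a monomial has $j_n$ factors of the form $\epsilon_{n,i}$, then the corresponding term is a shift of
$$ \check{C}_0(-j_0) \otimes_k \cdots \otimes_k \check{C}_m(-j_m). $$
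Here $\check{C}_n(-j)$ is the part of $\check{C}_n$ of $n$-degree $-j$, which computes the cohomology of $\OO(-j)$ on $\mathbf{P}^{N_n - 1}$. It is acyclic for $0 < j < N_n$, and has cohomology $k$ in degree zero for $j = 0$.

The bound on the weight gives $j_n \le 2^n < N_n$. So only the empty monomial contributes, and $R'_m$ is quasi-isomorphic to $k \cdot t$.
\end{proof}

\subsection{Charts}\label{sub:charts}

A \emph{chart} is a function $\sigma$ which selects an index $\sigma(n) \in \{1, \ldots, N_n\}$ for every $n$. Let $A_\sigma$ be obtained from $A$ by inverting all of the elements $u_{n,\sigma(n)}$. Let $B$ be the polynomial ring over $k$ on all of the $u_{n,i}$, and define $B_\sigma$ in the same way.

\begin{proposition}\label{chart}
Let $\sigma$ be a chart. Then:
\begin{itemize}
\item[$(1)$] Every $x_n$ vanishes in $\pi_0 A_\sigma$.
\item[$(2)$] There is a quasi-isomorphism of commutative differential graded algebras $B_\sigma \otimes_k \Lambda \to A_\sigma$, where $\Lambda$ is an exterior algebra on countably many generators of degree $1$ with zero differential.
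\end{itemize}
\end{proposition}

\begin{proof}
Set $\theta_n = u_{n,\sigma(n)}^{-1} \epsilon_{n,\sigma(n)}$. Then $d\theta_n = x_n$, which proves $(1)$. For $i \ne \sigma(n)$, the element $\epsilon'_{n,i} = \epsilon_{n,i} - u_{n,i}\theta_n$ is a cycle. Changing generators, we obtain
$$ A_\sigma = B_\sigma \otimes_k \Lambda[\epsilon'_{n,i}] \otimes_k D, \qquad D = V \otimes_k \Lambda[\theta_0, \theta_1, \ldots]. $$
Since $x_n = x_{n+1}^2$, the elements $\eta_n = \theta_n - x_{n+1}\theta_{n+1}$ are cycles in $D$. The algebra $D$ is the union of the subalgebras
$$ k[x_m] \otimes_k \Lambda[\theta_0, \ldots, \theta_m] = \Lambda[\eta_0, \ldots, \eta_{m-1}] \otimes_k \big( k[x_m] \otimes_k \Lambda[\theta_m] \big), $$
and the last factor is quasi-isomorphic to $k$. Hence the inclusion $\Lambda[\eta_0, \eta_1, \ldots] \to D$ is a quasi-isomorphism. This proves $(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
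Let $\PP$ be a prime of $\Perf(R)$. For each $n$, the tensor product of the cofibers $R/u_{n,i}$ is zero. So $\PP$ contains $R/u_{n,\sigma(n)}$ for some index $\sigma(n)$. It follows that the stalk $\Perf(R)/\PP$ is a quotient of $\Perf(A_\sigma)$ by a thick ideal.

By Proposition \ref{chart}, $\Perf(A_\sigma)$ is in turn a quotient of $\Perf(B \otimes_k \Lambda)$. Assertion $(1)$ now follows from Theorem \ref{free} and Remark \ref{quotient}.

The stalk $R_{\PP}$ is an $A_\sigma$-algebra, so every $x_n$ vanishes in $\pi_0 R_{\PP}$. Thus $e_{\PP}$ is the colimit of a sequence of null maps, and $E$ is invisible. On the other hand, $t$ is nonzero in $\pi_0 R$ by Proposition \ref{survive}, and it maps to zero in $\pi_0 E$. So $E$ is nontrivial. This proves $(2)$, and $(3)$ follows from Remark \ref{notfinite}.
\end{proof}

\begin{warning}
Theorem \ref{main} contradicts the ``if'' direction of \cite[Theorem E]{hzg} as stated there. The ``only if'' direction is Remark \ref{quotient}, and Corollary \ref{positive} gives hypotheses under which both directions hold.

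It may help to see why the example is compatible with Zariski descent. Idempotent algebras do glue along finite open covers, and each stalk is the filtered colimit of the $2$-rings attached to its neighborhoods. But an idempotent algebra can become trivial in a stalk without being trivial on any neighborhood. In our example each $x_n$ vanishes near each point, on a neighborhood which depends on $n$.
\end{warning}

\begin{remark}
The structure sheaf $\widetilde{R}$ is not hypercomplete: the sheaf $\widetilde{e}$ has vanishing stalks, while the global section $t \neq 0$ lies in the image of $\widetilde{e} \to \widetilde{R}$. The use of derived zero loci cannot be avoided. With ordinary zero loci we would be in case $(2)$ of Corollary \ref{positive}.
\end{remark}

\begin{remark}\label{spatial}
Barthel and Heard \cite{bh} showed that the frame of smashing ideals of a rigid $2$-ring need not be spatial. Spatiality is known to be a local property under additional hypotheses \cite{gmsvz}. Our example shows that in general it cannot be checked on stalks.

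The frame of each stalk of $\Perf(R)$ is a frame of Thomason subsets, and so is spatial. Let $\phi$ be a point of the frame of $\Perf(R)$, that is, a frame homomorphism to $\{0,1\}$. For each $n$, the smashing ideals generated by the modules $R/u_{n,i}$ have zero intersection, so $\phi$ vanishes on one of them. This selects a chart $\sigma$. The join of the selected ideals contains $e$, by Proposition \ref{chart}. Hence no point distinguishes the ideal generated by $e$ from zero.
\end{remark}

\section{Universal Stalk-Locality}\label{sec:universal}

For an individual $2$-ring, hypercompleteness is a sufficient condition for invisible localizations to be trivial. In this section we show that, once base change is allowed, there is a condition which is both necessary and sufficient. We state the result in \S\ref{sub:criterion} and prove its formal parts. The remaining implication requires a construction, which we give in \S\ref{sub:build}.

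\subsection{A Nilpotence Criterion}\label{sub:criterion}

\begin{theorem}\label{criterion}
For a rigid $2$-ring $\K$, the following conditions are equivalent:
\begin{itemize}
\item[$(1)$] Every object of $\Ind(\K)$ with vanishing stalks is zero.
\item[$(2)$] For every sequence of locally null maps $f_n: \one \to C_n$ in $\K$, the product $f_1 \otimes \cdots \otimes f_n$ is null for some $n$.
\item[$(3)$] Let $\K \to \LL$ be a map of rigid $2$-rings, and let $E \to E'$ be a map of idempotent algebras in $\Ind(\LL)$. If this map becomes an equivalence after tensoring with $\one_{\PP}$ for every prime $\PP$ of $\K$, then it is an equivalence.
\end{itemize}
\end{theorem}

\begin{example}
Let $\K = \varinjlim \Perf((\mathbf{P}^1)^n)$, and let $f_n$ be a nonzero map $\OO \to \Sigma\OO(-2)$ pulled back from the $n$th factor. Each $f_n$ is locally null, and their products are nonzero by the K\"unneth formula. So $(3)$ fails for $\K$. Nevertheless $(\ast)$ holds for $\K$ itself, by case $(2)$ of Corollary \ref{positive}. The base change in Theorem \ref{criterion} is therefore needed.
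\end{example}

\begin{proof}[Proof of Theorem \ref{criterion}]
We first show that $(2) \Rightarrow (1)$. Let $M$ have vanishing stalks, let $a \in \K$, and let $g_0: \one \to a \otimes M$ be any map. By Lemma \ref{null}, $g_0$ factors as a locally null map $f_1: \one \to C_1$ in $\K$ followed by a map $C_1 \to a \otimes M$. The latter corresponds to a map $g_1: \one \to C_1^{\vee} \otimes a \otimes M$, whose target again has vanishing stalks. Continuing, we obtain locally null maps $f_n$ and maps $g_n$ such that $g_0$ factors through $f_1 \otimes \cdots \otimes f_n \otimes g_n$ for every $n$. By $(2)$, $g_0$ is null. Hence $M \simeq 0$.

We next show that $(1) \Rightarrow (3)$. Let $G: \Ind(\LL) \to \Ind(\K)$ be right adjoint to the base change functor. By rigidity, $G$ preserves colimits and satisfies the projection formula. Let $N$ be the fiber of $E \to E'$. For every $c \in \LL$ we have
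$$ G(c \otimes N)_{\PP} \simeq G(c \otimes N \otimes \one_{\PP}) \simeq 0. $$
By $(1)$, $G(c \otimes N) \simeq 0$. Thus $\pi_0(c \otimes N) = 0$ for all $c$, and $N \simeq 0$.

The implication $(3) \Rightarrow (2)$ follows from Proposition \ref{build} below, by taking $\LL$ to be the $2$-ring of compact $S$-modules.
\end{proof}

\subsection{Construction of Invisible Localizations}\label{sub:build}

\begin{proposition}\label{build}
Let $f_n: \one \to C_n$ be a sequence of locally null maps in $\K$ such that no product $f_1 \otimes \cdots \otimes f_n$ is null. Then there is a commutative algebra $S \in \Ind(\K)$ and a nontrivial idempotent $S$-algebra $E$ such that $S_{\PP} \simeq E_{\PP}$ for every prime $\PP$ of $\K$.
\end{proposition}

We would like to imitate \S\ref{sec:example}, but repeated square roots would bring in symmetric powers of the $C_n$. To avoid them, we will split each function into two \emph{different} factors, arranged along a binary tree.

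Let $W$ be the set of finite binary words. For $w \in W$, let $\chi_w$ be the indicator function of the set of sequences in $\{0,1\}^{\mathbf{N}}$ which begin with $w$. Let $M$ be the additive monoid of locally constant functions $\{0,1\}^{\mathbf{N}} \to \mathbf{Z}_{\ge 0}$. It is the union of the free commutative monoids $M_n$ generated by the $\chi_w$ with $w$ of length $n$. The empty word gives the constant function $\chi_\emptyset$.

We work with $M$-graded objects of $\Ind(\K)$ under Day convolution, and write $X(\chi)$ for the shift of $X$ by $\chi \in M$. Let $T = \one[M]$ and $T_n = \one[M_n]$ be the monoid algebras, and let $x_w \in \pi_0 T$ be the generator in degree $\chi_w$. Thus $x_w = x_{w0}x_{w1}$. The augmentation $T \to \one$ kills every $x_w$.

\begin{lemma}\label{idem}
The augmentation exhibits $\one$ as an idempotent $T$-algebra.
\end{lemma}

\begin{proof}
Everything is obtained by base change from graded spectra, so we may work there. We have
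$$ \one \otimes_T \one \simeq \varinjlim \one \otimes_{T_n} \one, \qquad \one \otimes_{T_n} \one \simeq \bigotimes_{|w| = n} \big( \one \oplus \Sigma\one(\chi_w) \big). $$
Fix a nonzero $\chi \in M$. For $n$ large, the degree $\chi$ part of $\one \otimes_{T_n} \one$ is either zero or a sphere of dimension $c(n)$, where $c(n)$ is the number of words of length $n$ with $\chi_w \le \chi$. Since $c(n) \to \infty$, the colimit vanishes in degree $\chi$.
\end{proof}

Now reindex the given maps as $f_w: \one \to C_w$, using a bijection of the positive integers with $W$. No finite product of distinct $f_w$ is null. For each $w$, the elements $x_w$ and $f_w$ determine maps of graded commutative algebras
$$ T \leftarrow \Sym(\one(\chi_w)) \rightarrow \Sym(C_w(\chi_w)), $$
where $\Sym$ denotes the free commutative algebra. For a finite set $J \subseteq W$, let $S^J$ be the $T$-algebra obtained by pushing out along the right hand maps for $w \in J$. Set $S = \varinjlim S^J$. By construction, $x_w: \one \to S$ factors through $f_w$.

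\begin{lemma}\label{top}
The element $x_\emptyset$ is nonzero in $\pi_0 S$.
\end{lemma}

\begin{proof}
We will construct, by induction on $J$, a map $S^J_{\chi_\emptyset} \to \bigotimes_{w \in J} C_w$ which carries $x_\emptyset$ to $\bigotimes_{w \in J} f_w$. The lemma then follows from the compactness of $\one$. When $J$ is empty we use the identification $T_{\chi_\emptyset} = \one$.

Let $w \notin J$. Write $\chi = \chi_w$, $C = C_w$, and $H = \Sym(\one(\chi))$. Let $P$ be the pushout of the diagram of $H$-modules
$$ H \xleftarrow{\ x_w\ } H(\chi) \xrightarrow{\ \mathrm{id} \otimes f_w\ } H \otimes C(\chi). $$
The evident $H$-linear map $P \to \Sym(C(\chi))$ is an equivalence in degrees $0$ and $\chi$. So its cofiber is concentrated in the degrees $j\chi$ with $j \ge 2$. After tensoring over $H$ with $S^J$, the cofiber is concentrated in degrees $\ge 2\chi$, and in particular it vanishes in degree $\chi_\emptyset$. Hence $S^{J \cup \{w\}}_{\chi_\emptyset}$ is the pushout of
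$$ S^J_{\chi_\emptyset} \xleftarrow{\ x_w\ } S^J_{\chi_\emptyset - \chi} \xrightarrow{\ \mathrm{id} \otimes f_w\ } S^J_{\chi_\emptyset - \chi} \otimes C. $$
The maps $\mathrm{id} \otimes f_w$ on the left term and $x_w \otimes \mathrm{id}$ on the right term determine a map from this pushout to $S^J_{\chi_\emptyset} \otimes C$, which carries $x_\emptyset$ to $x_\emptyset \otimes f_w$. Composing with the map already constructed for $J$ completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{build}]
Forget the grading, and set $E = S \otimes_T \one$. This is an idempotent $S$-algebra by Lemma \ref{idem}. It is nontrivial, since $x_\emptyset$ is nonzero in $\pi_0 S$ (Lemma \ref{top}) and zero in $\pi_0 E$.

Fix a prime $\PP$ of $\K$. Each $x_w$ factors through the locally null map $f_w$, and so vanishes in $\pi_0 S_{\PP}$. For any $S_{\PP}$-module $N$, the map $N \to N/x_w$ is therefore a split monomorphism. The object $N \otimes_{T_n} \one$ is obtained from $N$ by taking finitely many such cofibers. Passing to the colimit over $n$, we see that
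$$ \pi_0(a \otimes N) \to \pi_0\big(a \otimes (N \otimes_T \one)\big) $$
is injective for every $a \in \K$. Take $N$ to be the fiber of $S_{\PP} \to E_{\PP}$. Then $N \otimes_T \one \simeq N \otimes_S E \simeq 0$, and we conclude that $N \simeq 0$.
\end{proof}

\end{document}
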